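# Non-integrability and chaos in a classical model for non-interacting fermionic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical limit of non-interacting fermions on $L$ sites depends on a function $f$ that models the Pauli principle. Grosse-Holz, Engl, Richter and Urbina found numerically that the three-site ring is not integrable for $f(x)=e^{-x}$, and conjectured that it is integrable for $f(x)=\sqrt{1-x}$. We prove that for every analytic $f$ with $f(0)f(1/2)\neq0$, every $L\ge3$ and almost every hopping matrix, all analytic constants of motion are functionally dependent on energy and particle number. We also prove that the uniform ring has horseshoes for both standard choices of $f$, which disproves the conjecture. For three sites, horseshoes occur on an open set of hopping matrices for every smooth $f$ with $f(0)f(1/2)\neq0$.

**Contents.** 1. Introduction · 2. Outline of the classical system · 3. Three sites · 4. Arbitrary number of sites · 5. Investigation of the cyclic $L=3$ system · 6. Conclusion · Appendices

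## 1. Introduction

Semiclassical methods build quantum amplitudes from classical trajectories, and the form they take depends on whether those trajectories are regular or chaotic. Free bosonic fields pose no difficulty, because their classical equations are linear. For fermions, a description by one commuting amplitude per site can encode exclusion and antisymmetry through nonlinear terms. This is the case in the model of Miller and White [2] and in the path integral of Engl, Plößl, Urbina and Richter [3].

Grosse-Holz, Engl, Richter and Urbina [1] asked whether such models inherit the integrability of free fermions. They proved that they do for two sites. For three sites they proved that the classical mode occupations are not conserved, which leaves open whether other constants of motion exist. Their Poincaré sections indicated chaos in the model of [3]. For the Miller–White model the sections looked regular, and they conjectured an unknown constant of motion.

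The later evidence known to us is also numerical. Sun, Sasmal and Vendrell [4] found that the Miller–White mapping performs poorly on the three-site ring, and suggested chaotic dynamics as a cause. Kim et al. [5] showed that the related classical XX central spin model is superintegrable on one energy shell, and computed positive Lyapunov exponents on others. Mappings with a larger phase space can be exact for free fermions [6], but these are different models. We know of no previous proof of non-integrability for the models of [1].

This work gives such a proof for every $L\geq3$ and for a class of models containing both [2] and [3]. The main observation is that the factor representing antisymmetry vanishes at a half-filled site. Near that point all the models reduce to the same pair of oscillators, whose resonances of every order can be computed. Analytic continuation carries this information to low density and to any number of sites. The uniform ring is not generic, and we treat it separately.

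## 2. Outline of the classical system

Let $h$ be a Hermitian $L\times L$ matrix, $\psi\in\mathbb C^L$ and $n_j=|\psi_j|^2$. The classical counterpart of $\sum h_{ij}\hat c_i^\dagger\hat c_j$ is [1]

$$
H=\sum_j h_{jj}n_j+\sum_{i\ne j}h_{ij}\bar\psi_i\psi_j\,f(n_i)f(n_j)\prod_{\min(i,j)<k<\max(i,j)}(1-2n_k), \tag{2.1}
$$

with $f$ real and $i\dot\psi_j=\partial H/\partial\bar\psi_j$. The model of [3] has $f=e^{-x}$. The model of [2] has $f=\sqrt{1-x}$ and phase space $\{n_j<1\}$.

The particle number $N=\sum n_j$ is conserved. Fixing $N$ and dividing out the common phase gives the *reduced system*, with $L-1$ degrees of freedom. We assume throughout that

$$f(0)\,f(1/2)\neq0 .$$

After rescaling the off-diagonal entries of $h$ we may take $f(0)=1$. "Analytic" always means real-analytic.

### 2.1. Results

**Theorem 1.** *Let $f$ be analytic near $[0,1/2]$ and let $L\ge3$. For Lebesgue-almost every Hermitian $h$, and also for almost every real symmetric $h$, every constant of motion $F$ that is analytic near $\psi=0$ satisfies*

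$$dF\wedge dH\wedge dN=0. \tag{2.2}$$

Thus exactly two independent analytic constants of motion exist, however large $L$ is and however small the neighbourhood of the vacuum. Some exceptional matrices must be allowed, for example the diagonal ones.

By a *horseshoe* we mean a compact hyperbolic invariant set in an energy surface of the reduced system, on which a return map is conjugate to a full shift on at least two symbols. A horseshoe implies positive topological entropy.

**Theorem 2.** *Let $f$ be $C^\infty$ near $[0,1/2]$ and let $L=3$. There is a non-empty open set of matrices $h$ for which the system has a horseshoe.*

**Theorem 3.** *Let $L=3$, $h_{jj}=\epsilon$, and $h_{ij}=J\in\mathbb R\setminus\{0\}$ for all $i\ne j$.*

*(a) For $f=\sqrt{1-x}$ there is a horseshoe for every $N>1$ sufficiently close to $1$.*

*(b) For $f=e^{-x}$ there is a horseshoe for every sufficiently large $N$.*

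*In both cases, every analytic function on phase space that commutes with $H$ and $N$ satisfies (2.2). This remains true for all Hermitian matrices near $h$.*

Theorem 3 covers an open subset of the cyclic family for which the conjecture of [1] was made. It includes the only matrix specified numerically there, $\epsilon=1$, $J=0.6$.

### 2.2. Tools

We use three published results on Hamiltonian systems with two degrees of freedom. Transversality is always meant within the energy surface.

**(T1)** [8, Ch. III] A transverse homoclinic orbit to a hyperbolic periodic orbit implies a horseshoe. Horseshoes persist under small perturbations. In an analytic system, every analytic constant of motion is locally constant on the energy surface near a horseshoe.

**(T2)** [9] A *saddle-focus* is an equilibrium with eigenvalues $\pm\alpha\pm i\beta$, where $\alpha\beta\ne0$. If it has a transverse homoclinic orbit, then its energy surface contains a horseshoe in every neighbourhood of the closure of that orbit.

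**(T3)** [10] Consider $K_+(q,p)+K_-(I)+\Delta\,V(q,p,I,\theta)$. Suppose $K_+$ has a homoclinic orbit to a saddle and $K_-'(I)\ne0$. If the Melnikov function $\int\{K_+,V\}\,dt$ has a simple zero in the initial phase $\theta$, then for small $\Delta\neq0$ there is a transverse homoclinic orbit to a hyperbolic periodic orbit.

We also need the resonant Birkhoff normal form. Consider a Hamiltonian $\sum_{j=1}^{\ell}\Omega_jI_j+O(|\zeta|^3)$, where $I_j=|\zeta_j|^2$ and the $2\ell$ real numbers $\pm\Omega_j$ are distinct. In Sections 3 and 4, $k$ always denotes a vector

$$k=p\,e_1+q\,e_j,\qquad j\ge2,\quad p\neq q\ \text{coprime positive integers}.$$

We call $k$ a *simple resonance* if the integer solutions of $l\cdot\Omega=0$ are exactly $l\in\mathbb Zk$. The normal form then contains only monomials $\zeta^\alpha\bar\zeta^\beta$ with $\alpha-\beta\in\mathbb Zk$. We write $c_k$ for the coefficient of $\zeta^k=\zeta_1^p\zeta_j^q$. Two normal forms differ by phase rotations and by flows of resonant Hamiltonians, neither of which changes $|c_k|$.

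## 3. Three sites

### 3.1. Variable transformations

For $0<N<1/2$, take the real symmetric matrix

$$
h_{22}=0,\quad h_{11}=\epsilon+\Delta,\quad h_{33}=\epsilon-\Delta,\quad h_{13}=\frac{\kappa}{1-2N},\quad h_{j2}=\sqrt{1-2N}\,b_j\quad(j=1,3). \tag{3.1}
$$

Here $N$ is the fixed value at which we reduce. Fix the common phase by $\psi_2>0$ and put

$$\delta=N(1-2N),\qquad \psi_j=\sqrt\delta\,a_j,\qquad m_j=|a_j|^2,\qquad m=m_1+m_3 .$$

Then $1-2n_2=(1-2N)(1+2Nm)$. The reduced equations are $i\dot a_j=\partial\mathcal H/\partial\bar a_j$, where $\mathcal H=H/\delta$ equals

$$
\begin{aligned}
\mathcal H={}&\epsilon m+\Delta(m_1-m_3)+\kappa(1+2Nm)f(\delta m_1)f(\delta m_3)(\bar a_1a_3+\bar a_3a_1)\\
&+\sqrt{1-(1-2N)m}\;f(N-\delta m)\sum_{j=1,3}b_jf(\delta m_j)(a_j+\bar a_j).
\end{aligned} \tag{3.2}
$$

This expression is regular on the closed interval $0\le N\le1/2$. At $N=0$ it is the reduction of the linear system $\psi^\dagger h\psi$. At $N=1/2$, with $a_\pm=(a_1\pm a_3)/\sqrt2$, it becomes

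$$
\mathcal H=K_++K_-+\Delta V,\qquad V=\bar a_+a_-+a_+\bar a_-, \tag{3.3}
$$

$$
K_\pm=(\epsilon\pm\kappa)|a_\pm|^2\pm\kappa|a_\pm|^4+\beta_\pm(a_\pm+\bar a_\pm).
$$

The constants $\beta_\pm=f(1/2)(b_1\pm b_3)/\sqrt2$ can be chosen freely. Hence (3.3), a pair of coupled driven Kerr oscillators, does not depend on $f$.

### 3.2. Resonances

**Proposition 1.** *Let $f$ be analytic and let $k=(p,q)$. There are an analytic curve $h(N)$, $0\le N<1/2$, of real symmetric matrices and an analytic curve of equilibria of (3.2) such that $k$ is a simple resonance for all $N$, and $c_k\neq0$ for all small $N>0$.*

*Proof.* Fix $\kappa$ and $\epsilon_0$ by $\epsilon_0+\kappa=-q$ and $\epsilon_0-\kappa=p$. For $b=0$, $\Delta=0$ and every $N$, the point $a=0$ is an equilibrium with frequencies $\Omega_\pm=\epsilon\pm\kappa$.

Apply the implicit function theorem along the compact interval $[0,1/2]$. For small $(b,\Delta)$ it gives an analytic function $\epsilon(b,\Delta,N)$ near $\epsilon_0$ for which the continued equilibrium satisfies $p\Omega_++q\Omega_-=0$. Then $|c_k|^2$ is analytic in $N\in[0,1/2]$. It suffices to find one small $(b,\Delta)$ for which it is non-zero at $N=1/2$.

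Choose coordinates $\zeta_\pm$ that bring $K_+$ and $K_-$ separately to normal form. To first order in $\Delta$, the remaining normalization changes $V$ by a bracket $\{K_++K_-,S\}$. At resonance such a bracket contains no term $\zeta_+^p\zeta_-^q$. Therefore

$$c_k=\Delta\cdot(\text{coefficient of }\zeta_+^p\zeta_-^q\text{ in }V)+O(\Delta^2). \tag{3.4}$$

To find this coefficient we treat $a$ and $\bar a$ as independent and compute them on the invariant curve $\bar\zeta=0$.

Consider one oscillator $\omega|a|^2+g|a|^4+\beta(a+\bar a)$, with its small real equilibrium $a=r\neq0$. Put

$$a=r(1+x),\quad \bar a=r(1+y),\quad \eta=2gr^2,\quad \mu=\omega+\eta,\quad D=x+y+xy.$$

On $\bar\zeta=0$ the motion is a power series in a multiple $\xi\propto e^{-i\Omega t}$ of $\zeta$, and it satisfies

$$
\Omega\xi x'=\mu x+\eta D(1+x),\qquad -\Omega\xi y'=\mu y+\eta D(1+y). \tag{3.5}
$$

The solution without constant term is unique up to rescaling $\xi$, because $n\Omega\ne\pm\Omega$ for $n\ge2$. Let $\tau$ be the small root of $\eta(1+\tau)^2=-2\mu\tau$. We claim that the solution is

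$$
x=\frac{A\xi}{(1-\xi)^2},\qquad y=\frac{A\tau\xi}{(1-\tau\xi)^2},\qquad A=-\frac{(1-\tau)^2}{\tau},\qquad \Omega=\mu\,\frac{1-\tau}{1+\tau}.
$$

Indeed, these formulas give

$$
1+x=\frac{(1-\tau\xi)(1-\xi/\tau)}{(1-\xi)^2},\quad 1+y=\frac{(1-\xi)(1-\tau^2\xi)}{(1-\tau\xi)^2},\quad D=\frac{A(1+\tau)\xi}{(1-\xi)(1-\tau\xi)}.
$$

Equations (3.5) then reduce to $\Omega=\mu+\eta(1+\tau)=-\mu-\eta(1+\tau)/\tau$, which holds by the choice of $\tau$.

The coefficients of $\xi^n$ in $a$ and $\bar a$ are $nrA$ and $nrA\tau^n$. So the coefficient in (3.4) is a non-zero multiple of

$$\tau_+^p+\tau_-^q .$$

Since $|\tau_\pm|$ is comparable to $\beta_\pm^2$, this is non-zero if we first choose $\beta_+\ne0$ small and then $\beta_-\ne0$ much smaller. Finally, take $\Delta\ne0$ small. ∎

### 3.3. Horseshoes

*Proof of Theorem 2.* In (3.3) take $\kappa=1$, $\epsilon=-3$, $\beta_-=0$ and a small $\beta_+>0$. Then

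$$K_+=(|a_+|^2-1)^2-1+2\beta_+\operatorname{Re}a_+$$

has a saddle $r$ near $1$. Its level set is compact and contains no other critical point, so there is a homoclinic orbit $a_0(t)$.

The second oscillator moves as $a_-=\sqrt I\,e^{i(\nu t+\theta)}$ with $\nu=4+2I$. The Melnikov function is a non-zero multiple of

$$\partial_\theta\operatorname{Re}\Big[e^{-i\theta}\int_{-\infty}^{\infty}(a_0(t)-r)e^{-i\nu t}\,dt\Big].$$

The integral is the Fourier transform of a non-zero, exponentially decaying function. It is analytic in $\nu$, and hence non-zero for some $I>0$. For this $I$ the Melnikov function has simple zeros.

By (T3) and (T1), the system (3.3) has a horseshoe for small $\Delta\ne0$. As $N\uparrow1/2$, (3.2) converges to (3.3) with all derivatives on bounded sets. The horseshoe therefore persists for some $N<1/2$, and then for all $h$ near the matrix (3.1). ∎

## 4. Arbitrary number of sites

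### 4.1. A criterion

The particle number is a parameter of the reduced system, and varying it moves the frequencies through infinitely many resonances. The following lemma turns this into an obstruction. It is a version of the method of Poincaré and Kozlov for systems depending on a parameter [7], and is proved in Appendix A.1.

**Lemma 1.** *Let $\mathcal J$ be a compact interval. Let $\mathcal H(\zeta;N)=\sum_{j=1}^\ell\Omega_j(N)I_j+O(|\zeta|^3)$ be analytic near $\{0\}\times\mathcal J$, with the $\pm\Omega_j$ distinct. Suppose that for each $j=2,\dots,\ell$, infinitely many $k=pe_1+qe_j$ occur as simple resonances at points $N_k\in\mathcal J$, with $c_k\ne0$ and $k\cdot\Omega'(N_k)\ne0$. Then every analytic $F(\zeta;N)$ with $\{\mathcal H,F\}=0$ satisfies $d_\zeta F\wedge d_\zeta\mathcal H=0$.*

### 4.2. Dependence on the hopping matrix

Let $\ell=L-1$ and write $h=u\operatorname{diag}(w_0,\dots,w_\ell)u^\dagger$. Here $u$ lies in the connected group $G=U(L)$, or $G=SO(L)$ in the real case. Put $\omega_j=w_j-w_0$ and assume that the $\pm\omega_j$ are distinct. The substitution

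$$\psi=\sqrt N\,u\,\big(\sqrt{1-|\zeta|^2},\zeta_1,\dots,\zeta_\ell\big)^T$$

gives canonical coordinates for the reduced Hamiltonian

$$H/N-w_0=\sum_j\omega_j|\zeta_j|^2+O(N),$$

which is analytic at $N=0$. For small $N$ it has an equilibrium near $\zeta=0$, with frequencies $\Omega_j=\omega_j+O(N)$.

**Proposition 2.** *For almost every $(u,\omega)$ there is $N_1>0$ such that, for $0<N<N_1$:*

*(i) $\partial_N(\Omega_1/\Omega_j)\ne0$ for $j=2,\dots,\ell$;*

*(ii) every $k=pe_1+qe_j$ with $k\cdot\Omega=0$ is a simple resonance and has $c_k\ne0$.*

*Proof.* The equilibrium, the frequencies and the diagonalizing linear canonical map $1+O(N)$ are locally analytic in $(u,\omega,N)$. We fix the phases of that map by making its diagonal entries positive.

The Taylor coefficients in $N$ of these objects are found recursively, dividing only by $\omega_i$ and $\omega_i\pm\omega_j$. They are therefore given by global formulas, polynomial in $u,\bar u$ and rational in $\omega$. Since $G$ is connected, such a formula either vanishes identically or is non-zero almost everywhere.

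(i) Let sites $4,\dots,L$ be uncoupled, and take $h_{12}=h_{22}=h_{23}=0$ and $h_{11}=h_{33}=\epsilon$. The equilibrium concentrated on site 2 has the two frequencies $\epsilon\pm(1-2N)h_{13}$, which we label $1$ and $j$. Their ratio has non-zero derivative at $N=0$ for generic $\epsilon$ and $h_{13}$. Hence $\partial_N(\Omega_1/\Omega_j)|_{N=0}\neq0$ almost everywhere.

(ii) Near $N=0$ we use $(u,\Omega,N)$ as local coordinates in place of $(u,\omega,N)$. Cover $\{N=0\}$ by countably many boxes, each the product of a connected open subset of $G$, a ball of frequencies and an interval around $N=0$. The boxes do not depend on $k$. In each box the set $\Sigma_k=\{k\cdot\Omega=0\}$ is connected or empty.

On $\Sigma_k$, the normalization algorithm expresses $c_k$ as a polynomial in the Taylor coefficients of the Hamiltonian and in the quantities $1/(l\cdot\Omega)$, with $|l|_1\le p+q$ and $l\notin\mathbb Zk$. Thus $c_k$ is an analytic function divided by a non-zero polynomial in $\Omega$. Its Taylor coefficients in $N$ are again global formulas, polynomial in $u,\bar u$ and rational on the hyperplane $k\cdot\Omega=0$.

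These coefficients cannot all vanish identically. To see this, take the curve of Proposition 1. At $N=0$ its equilibrium is an eigenvector of $h(0)$, which we label $0$. Label the two resonant modes $1$ and $j$. Append uncoupled sites $4,\dots,L$, with energies chosen so that the resonance is simple at $N=0$.

The new coordinates enter the reduced Hamiltonian only through their actions, so they do not affect $c_k$. The passage from $a$ to $\zeta$ is canonical up to the scale factor $\sqrt{1-2N}$. We have therefore found a curve in some $\Sigma_k$ on which $c_k\ne0$ for small $N>0$.

It follows that $c_k\not\equiv0$ on every non-empty $\Sigma_k$, in every box. The points of $\Sigma_k$ where $c_k=0$, or where the resonance is not simple, form a null set in $\Sigma_k$. The projection from $\Sigma_k$ to $(u,\omega)$ is a smooth map between manifolds of equal dimension, so the image of this set is null. We remove these images for all $k$ and all boxes. ∎

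### 4.3. Consequences

*Proof of Theorem 1.* Order the eigenvalues as $w_1<w_0<w_2<\dots<w_\ell$. By Weyl's integration formula, almost every $h$ has a representation satisfying Proposition 2, with rationally independent eigenvalues. Fix such an $h$ and an analytic constant of motion $F$.

First, $F$ commutes with $N$. The bracket $\{N,F\}$ is conserved, and its Taylor series in the mode amplitudes $A=u^\dagger\psi$ contains no monomial invariant under the common phase rotation. Its lowest-order part commutes with $\sum w_j|A_j|^2$. By rational independence, that part is a polynomial in the $|A_j|^2$, and so it vanishes. Thus $\{N,F\}=0$, and $F$ descends to the reduced system, analytically in $N>0$.

Now choose a compact interval $\mathcal J\subset(0,N_1)$ of positive length, so close to $0$ that the corresponding spheres lie in the domain of $F$. On $\mathcal J$, each ratio $\Omega_1/\Omega_j$ is negative and has non-zero derivative. It therefore passes through infinitely many values $-q/p$, with $k\cdot\Omega'\ne0$ at each.

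By Proposition 2(ii), Lemma 1 applies once we move the equilibrium to the origin, subtract its energy and diagonalize. This gives (2.2) on an open set, and hence everywhere by analyticity. ∎

## 5. Investigation of the cyclic $L=3$ system

We now prove Theorem 3. Its last assertion follows from (a), (b) and (T1). The horseshoes persist for nearby $h$ and for an open set of values of $(H,N)$, so (2.2) holds on an open set and hence everywhere.

Write $\psi_j=\sqrt{n_j}\,e^{i\theta_j}$. We subtract $\epsilon N$ from $H$ and rescale time freely by non-zero constants. The remaining notation is independent of Sections 3 and 4.

### 5.1. The case $f(x)=\sqrt{1-x}$

Put $z_j=1-2n_j$, $r_j=\sqrt{1-z_j^2}$ and $s_j=r_je^{i\theta_j}$. The system extends analytically to three unit spins $(s_j,z_j)$, with Hamiltonian

$$
K=r_1r_2\cos(\theta_1-\theta_2)+r_2r_3\cos(\theta_2-\theta_3)+z_2r_1r_3\cos(\theta_1-\theta_3) \tag{5.1}
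$$

and equations $\dot\theta_j=\partial K/\partial z_j$, $\dot z_j=-\partial K/\partial\theta_j$. In particular,

$$
\dot s_{1,3}=-iz_{1,3}(s_2+z_2s_{3,1}),\qquad \dot s_2=-iz_2(s_1+s_3)+i\operatorname{Re}(\bar s_1s_3)\,s_2 .
$$

**Saddle-foci.** Let $O$ be the Fock state $(z_1,z_2,z_3)=(1,-1,1)$. With $s_\pm=(s_1\pm s_3)/2$, the linearization at $O$ is

$$\dot s_+=i(s_+-s_2),\qquad \dot s_2=2is_+,\qquad \dot s_-=-is_- .$$

The first two equations have eigenvalues $(\pm\sqrt7+i)/2$. The invariant disc

$$\mathcal C=\{z_2=-1,\ s_3=-s_1,\ z_3=z_1\ \text{near }1\}$$

is a centre manifold. It is filled by the circles $\gamma_\rho=\{|s_1|=\rho\}$, on which $K=\rho^2$ and $N=2-\sqrt{1-\rho^2}$.

Each $\gamma_\rho$ is an equilibrium of the reduced system. Passing to the co-rotating frame shows that its eigenvalues tend to $(\pm\sqrt7\pm3i)/2$ as $\rho\to0$. So it is a saddle-focus for small $\rho>0$.

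**A homoclinic orbit to $O$.** The set where spins 1 and 3 coincide is invariant. On it write $z=z_1$, $r=r_1$ and $\varphi=\theta_1-\theta_2$. At $N=1$ and $K=0$ we have

$$z_2=1-2z,\qquad 2r_2\cos\varphi=-z_2r,\qquad \dot z=rr_2\sin\varphi .$$

It follows that

$$
\dot z^2=\tfrac14(1-z)^2R,\qquad R=(1+z)(19z-1-4z^3). \tag{5.2}
$$

In $[0,1]$ the polynomial $R$ has exactly one zero $z_0$, which is simple and satisfies $0<z_0<1/18$. Hence there is an orbit $\Gamma$ homoclinic to $O$, with $z(t)$ even and $z(0)=z_0$.

Now consider variations along $\Gamma$ that are odd under the exchange $1\leftrightarrow3$. Linearizing the equations of motion gives

$$
\delta\dot z_1=\frac{\dot r}{r}\,\delta z_1+\frac32z_2r^2\,\delta\theta_1,\qquad
\delta\dot\theta_1=-\frac{\dot r}{r}\,\delta\theta_1-\frac{z_2(\frac12+z^2)}{r^2}\,\delta z_1 .
$$

In the variables $X=\delta z_1/r$ and $Y=r\,\delta\theta_1$, for which $\delta s_1=e^{i\theta_1}(-zX+iY)$, this reads

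$$
\dot X=\tfrac32z_2Y,\qquad \dot Y=-z_2(\tfrac12+z^2)X. \tag{5.3}
$$

**Splitting.** We compare two ellipses, following the idea used for saddle-centre loops by Lerman [11] and Grotta Ragazzo [12].

The unstable manifold $W^u(\mathcal C)$ is fibred by strong unstable leaves. For a small enough disc, the projection $\pi:W^u(\mathcal C)\to\mathcal C$ along the leaves is $C^2$ [13]. It commutes with the flow and the symmetries. Since $T_O\mathcal C$ is odd under the exchange, the tangent space of $W^u(\mathcal C)$ along $\Gamma$ contains the whole plane of odd variations.

The linear flow on $T_O\mathcal C$ is a rotation. Therefore $|ds_-\circ d\pi|^2$ defines a positive quadratic form

$$Q=cX^2+2bXY+aY^2$$

that is conserved by (5.3), with $(a,b,c)\to(1,0,1)$ as $t\to-\infty$.

Take a section through $\Gamma(0)$ by fixing $\theta_2$ and $\theta_1+\theta_3$. It is transverse to the flow and the phase rotation, and $(X,Y)$ serve as coordinates on its level sets of $(K,N)$. Since $W^u(\gamma_\rho)=\pi^{-1}(\gamma_\rho)$, its trace on the section, magnified by $1/\rho$, converges in $C^1$ to the ellipse $Q|_{t=0}=1$.

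Equation (5.3) is invariant under $(t,Y)\mapsto(-t,-Y)$. The trace of $W^s(\gamma_\rho)$ therefore converges to the mirror image of this ellipse. If $b|_{t=0}\neq0$, the two ellipses cross transversally on the $X$-axis.

To determine $b$, put

$$x=1-z,\qquad v=3+6z^2,\qquad w=\tfrac32c-\tfrac16va,\qquad \chi=\frac{2(1-2x)}{\sqrt R}.$$

For $t<0$ we can use $x$ as the independent variable. Conservation of $Q$ becomes

$$
xa'=3\chi b,\qquad xb'=\chi w,\qquad xw'=2x(1-x)a-v\chi b. \tag{5.4}
$$

Appendix B shows by elementary estimates that $b|_{t=0}<0$. Thus $\gamma_\rho$ has a transverse homoclinic orbit for every small $\rho>0$, and (T2) gives a horseshoe.

It remains to check that the horseshoe lies in $\{n_j<1\}$. It is close to $\Gamma$, where $n_1=n_3<1/2$. If $n_2=1$ on its level of $N$, then $z_1+z_3=2\sqrt{1-\rho^2}$, and so

$$K\le r_1r_3\le 1-\tfrac12(z_1^2+z_3^2)\le\rho^2 .$$

Equality holds only on $\gamma_\rho$, which is not part of the horseshoe. This proves (a). ∎

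### 5.2. The case $f(x)=e^{-x}$

**The limit of large $N$.** Let $g(n)=\sqrt n\,e^{-n}$ and $g_j=g(n_j)$. The Hamiltonian is proportional to

$$
g_1g_2g_3\left[\frac{\cos(\theta_2-\theta_3)}{g_1}-\frac{(2n_2-1)\cos(\theta_3-\theta_1)}{g_2}+\frac{\cos(\theta_1-\theta_2)}{g_3}\right].
$$

For large $\nu$, define $\nu'$ by $(2\nu'-1)/g(\nu')=1/g(\nu)$. Then $\nu'=\nu-\log(2\nu)+o(1)$, and $N=2\nu+\nu'$ takes all large values. Write $n_{1,3}=\nu+p_{1,3}$ and $n_2=\nu'+p_2$, with $\sum p_j=0$, and set

$$U_1=-e^{p_1+i(\theta_2-\theta_3)},\qquad U_2=e^{p_2+i(\theta_3-\theta_1)},\qquad U_3=-e^{p_3+i(\theta_1-\theta_2)} .$$

These satisfy $U_1U_2U_3=1$. The prefactor $g_1g_2g_3=e^{-N}\sqrt{n_1n_2n_3}$ is constant up to a relative error $o(1/\nu)$. Up to a constant factor, the reduced Hamiltonian is therefore

$$
K_0+\frac{K_1}{2\nu}+o(1/\nu),\qquad K_0=\operatorname{Re}\sum_jU_j,\qquad K_1=\sum_j(-1)^j\log|U_j|\operatorname{Re}U_j, \tag{5.5}
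$$

where the error estimate holds with all derivatives on compact sets.

The flow of $K_0$ is the complex periodic Volterra lattice [14],

$$\dot U_j=iU_j(U_{j+1}-U_{j-1}).$$

It also conserves $G=\operatorname{Im}\sum U_j$, whose Hamiltonian vector field is $-i$ times that of $K_0$.

Let $\varrho=e^{2\pi i/3}$, $\lambda=-\sqrt3\,\varrho$ and $V(\xi)=(1-\xi)^3/(1-\xi^3)$. Direct calculation gives

$$
V(\varrho\xi)-V(\xi/\varrho)=-\frac{3\sqrt3\,i\,\xi(1+\xi)}{1-\xi^3}=\sqrt3\,i\,\frac{\xi V'(\xi)}{V(\xi)} .
$$

Hence the lattice has the solutions

$$
U_j=\varrho\,V(\varrho^{\,j-2}\xi),\qquad \xi=e^{i\alpha+\lambda t},\qquad \tfrac{2\pi}3<\alpha<\tfrac{4\pi}3. \tag{5.6}
$$

They are homoclinic to $U=(\varrho,\varrho,\varrho)$, which is a saddle-focus with eigenvalues $\pm\lambda,\pm\bar\lambda$.

**Splitting.** Let $P(\alpha)=\int_{-\infty}^\infty K_1\,dt$ along (5.6). Take a section of the energy surface through the points with $t=0$, and use $(\alpha,G)$ as coordinates on it. Over any compact interval of $\alpha$, the perturbed stable and unstable manifolds are analytic graphs. By Melnikov's formula, their difference is

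$$\frac1{2\nu}\int\{G,K_1\}\,dt+o(1/\nu).$$

On (5.6) the flow of $G$ is $\dot\xi=-i\lambda\xi$. Up to a time shift, it changes $\alpha$ at a constant non-zero rate. The integral is therefore a non-zero constant times $P'(\alpha)$.

The identity $V(1/\xi)=V(\xi)$ gives $P(2\pi-\alpha)=P(\alpha)$. We show next that $P$ is not constant.

As $\alpha\downarrow2\pi/3$, the non-real time $t_0=i(2\pi/3-\alpha)/\lambda$ tends to $0$. At $t_0$ the function $U_1$ has a double zero, while

$$U_2=-\frac{i}{t-t_0}+O(1),\qquad U_3=-U_2+O(1).$$

For real $t$ near $0$ this gives

$$
K_1=2\log\frac1{|t-t_0|}\cdot\frac{\operatorname{Im}t_0}{|t-t_0|^2}+O\big(1+\big|\log|t-t_0|\big|\big).
$$

The other times contribute a bounded amount. Hence $|P|=2\pi\log(1/|\operatorname{Im}t_0|)+O(1)$, which is unbounded.

Since $P$ is symmetric and non-constant, $P'$ takes both signs. For large $\nu$, the difference of the two analytic graphs therefore changes sign, so the manifolds cross. The following lemma, proved in Appendix A.2, and (T2) complete the proof of (b). ∎

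**Lemma 2.** *Consider an analytic Hamiltonian with two degrees of freedom. If the stable and unstable manifolds of a saddle-focus cross within the energy surface, possibly tangentially, then the saddle-focus has a transverse homoclinic orbit.*

## 6. Conclusion

Free fermions on $L$ sites have $L$ commuting mode occupations. For $L\ge3$ and almost every hopping matrix, their classical model has only two independent analytic constants of motion. No analytic choice of $f$ with $f(0)f(1/2)\ne0$ avoids this. The threshold $L=3$ is sharp, because two sites are integrable [1].

The uniform ring is chaotic for both standard choices of $f$, so the global constant of motion conjectured in [1] does not exist as an analytic function. The horseshoes found here may occupy thin layers of phase space, which would be consistent with regular-looking Poincaré sections. We make no claim about the measure of the chaotic region or about the particular energy shells plotted in [1].

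## Appendix A. Technicalities

### A.1. Proof of Lemma 1

Let $\Phi$ be the lowest homogeneous part of $F$ in $\zeta,\bar\zeta$ that does not vanish identically in $N$. It commutes with $\Omega\cdot I$. No non-trivial relation $l\cdot\Omega(N)=0$ holds identically, since different simple resonances occur. Hence $\Phi=\Phi(I;N)$ is a homogeneous polynomial in $I$, of some degree $m$.

Take one of the given $k$ with $d=p+q>m$, and put $\nu=N-N_k$. A formal canonical transformation, tangent to the identity and with coefficients that are power series in $\nu$, removes from $\mathcal H$ all monomials with $\alpha-\beta\notin\mathbb Zk$.

In the new coordinates, write the parts with $\alpha-\beta=0$ and $\alpha-\beta=k$ as

$$A(I,\nu),\ \ \zeta^kC(I,\nu)\quad\text{for }\mathcal H,\qquad\qquad B(I,\nu),\ \ \zeta^kE(I,\nu)\quad\text{for }F.$$

Then $C(0,0)=c_k$ and $B=\Phi+O(|I|^{m+1})$.

Consider the terms with $\alpha-\beta=k$ in $\{\mathcal H,F\}=0$. The bracket of the parts with $\alpha-\beta=sk$ and $(1-s)k$ has degree at least $3d-2$ when $s\ne0,1$. Dividing by $\zeta^k$, we obtain

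$$(k\cdot\nabla_IA)\,E-(k\cdot\nabla_IB)\,C=O(|I|^{d-1}).$$

Since $k\cdot\Omega'(N_k)\ne0$, the equation $k\cdot\nabla_IA=0$ has a formal solution $\nu(I)=O(|I|)$. Substitute it and take the terms of degree $m-1$. This yields $c_k\,k\cdot\nabla_I\Phi(I;N_k)=0$, that is,

$$(\Omega_j\partial_{I_1}-\Omega_1\partial_{I_j})\Phi=0\quad\text{at }N=N_k .$$

For each $j$ this holds at infinitely many points of $\mathcal J$, and so for all $N$. Thus $\nabla_I\Phi$ is parallel to $\Omega$, and $\Phi=\phi(N)(\Omega\cdot I)^m$ with $\phi$ analytic.

The constant of motion $F-\phi(N)\mathcal H^m$ starts at higher order and has the same wedge product with $d_\zeta\mathcal H$. By induction, $d_\zeta F\wedge d_\zeta\mathcal H$ vanishes to infinite order at $\zeta=0$. Being analytic, it vanishes identically. ∎

### A.2. Proof of Lemma 2

The proof uses the spiralling that underlies [9]. Chaos near saddle-foci without transversality was obtained by variational methods in [16].

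By Moser's convergent normal form [15], there are local analytic coordinates $(u,v)\in\mathbb C^2$ in which the Hamiltonian is a function of $q_1+iq_2=\bar uv$, and

$$\dot u=(A+iB)u,\qquad \dot v=(-A+iB)v .$$

Here $A$ and $B$ are analytic in $(q_1,q_2)$, with $A(0)>0$ and $B(0)\neq0$. On the critical energy surface, $q_1$ is an analytic function of $q=q_2$.

Use coordinates $(\arg v,q)$ on the entry section $|v|=\varepsilon$, and $(\arg u,q)$ on the exit section $|u|=\varepsilon$. In these sections the local stable and unstable manifolds, respectively, are given by $q=0$. For small $q>0$ the passage map is $(\phi,q)\mapsto(\phi+\tau(q),q)$, where

$$\tau=-\arg(q_1+iq)+\frac BA\log\frac{\varepsilon^2}{|q_1+iq|},\qquad q\,\tau'(q)\to-\frac{B(0)}{A(0)}\ne0 .$$

By the crossing hypothesis, the global unstable manifold meets the entry section in an analytic arc that passes through $q=0$ into $q>0$. There it is the graph of a convergent Puiseux series $\phi^u(q)$, so $q\,d\phi^u/dq\to0$. Likewise, the global stable manifold gives a graph $\phi^s(q)$, $q>0$, in the exit section.

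As $q\downarrow0$, the function $\phi^u+\tau-\phi^s$ is unbounded and has non-zero derivative. Each point where it lies in $2\pi\mathbb Z$ gives a transverse homoclinic orbit. ∎

## Appendix B. Investigation of system (5.4)

We prove that $b<0$ at $x=1-z_0$, which corresponds to $t=0$.

### B.1. The interval $0<x\le1/2$

The point $x=0$ is a regular singular point of (5.4), with exponents $0$ and $\pm3i/\sqrt7$. Our solution has a limit there, so it is the analytic one:

$$a=1+O(x),\qquad b=\tfrac{\sqrt7}8x+O(x^2),\qquad w=\tfrac78x+O(x^2).$$

On $[0,1/2]$ we have $\chi\ge0$, $v=9-12x+6x^2\le9$, and

$$
\frac{R}{(2-x)^2}=7-\frac{4x^2(3-x)}{2-x}\ \ge\ 7-\frac{20}3x^2\ \ge\ \frac49\Big(v+\frac{25}4\Big).
$$

The last inequality is equivalent to $21x^2-12x\le1/2$. Consequently,

$$
(2-x)\,\chi\,\sqrt{v+25/4}\le3(1-2x),\qquad v\chi\le\frac{9(1-2x)}{2-x}\le\frac92(1-x). \tag{B.1}
$$

As long as $w>0$, the function $b$ is positive and $a$ is increasing. Since $v'<0$, (5.4) gives $(w^2+vb^2)'\le4(1-x)aw$. Hence

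$$\sqrt{w^2+vb^2}\le\int_0^x2(1-s)a(s)\,ds\le x(2-x)\,a .$$

By the Cauchy–Schwarz inequality and (B.1),

$$
\Big(w-\frac52b\Big)'=2(1-x)a-\frac\chi x\Big(vb+\frac52w\Big)\ \ge\ (4x-1)\,a. \tag{B.2}
$$

Suppose $w$ had a first zero $x_1\in(0,1/2]$. Integrating (B.2) would give $b\le\frac25x_1a$ at $x_1$. Then (5.4) and (B.1) would give

$$w'(x_1)\ge\big(2-\tfrac95\big)(1-x_1)\,a>0,$$

which is impossible at a first zero. So $w>0$ on $(0,1/2]$.

Since $a$ increases and $4x-1$ has mean zero on $[0,1/2]$, the right side of (B.2) has non-negative integral over this interval. Thus

$$
w>0\quad\text{and}\quad b\le\tfrac25\,w\qquad\text{at }x=\tfrac12. \tag{B.3}
$$

### B.2. The interval $1/2\le x\le1-z_0$

Here $\chi\le0$ and $3\le v\le9/2$. Define $\sigma\in[0,S]$ by $d\sigma=-\chi\,dx/x$, so that

$$S=\int_{z_0}^{1/2}\frac{2(1-2z)\,dz}{(1-z)\sqrt{1+z}\,\sqrt{19z-1-4z^3}} .$$

On the range of integration,

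$$1-2z\le(1-z)\sqrt{1+z}\le1,\qquad 16(z-z_0)\le19z-1-4z^3\le19(z-z_0).$$

With $4/9<\frac12-z_0<1/2$, these bounds give

$$
0.36<\frac{128}{81\sqrt{19}}<\frac{16(\frac12-z_0)^{3/2}}{3\sqrt{19}}\le S\le\sqrt{\tfrac12-z_0}<\frac1{\sqrt2}.
$$

Let $y$ solve $y_{\sigma\sigma}+vy=0$ with $y(S)=0$ and $y_\sigma(S)=-1$. The ratio $T=-y/y_\sigma$ satisfies $T_\sigma=-1-vT^2$ and $T(S)=0$. Since $\sqrt{9/2}\,S<3/2<\pi/2$, it stays finite on $[0,S]$, and so $y\ge0>y_\sigma$ there. Since $v\ge3$,

$$
T(0)\ge\frac{\tan(\sqrt3S)}{\sqrt3}>S+S^3>\frac25. \tag{B.4}
$$

Finally, (5.4) reads $db=-w\,d\sigma$ and $dw=vb\,d\sigma+2(1-x)a\,dx$. We have $a>0$ because $Q$ is positive. Therefore

$$d(-wy-by_\sigma)=-2(1-x)\,a\,y\,dx\le0 .$$

Comparing the two endpoints and using (B.3) and (B.4), we obtain

$$b\big|_{t=0}\le\big[\,|y_\sigma|\,(b-Tw)\,\big]_{\sigma=0}<0 .\qquad∎$$

## References

[1] S. Grosse-Holz, T. Engl, K. Richter, J. D. Urbina, *Aspects of integrability in a classical model for non-interacting fermionic fields*, arXiv:1508.06518.

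[2] W. H. Miller, K. A. White, J. Chem. Phys. **84** (1986) 5059.

[3] T. Engl, P. Plößl, J. D. Urbina, K. Richter, *The semiclassical propagator in fermionic Fock space*, arXiv:1409.4196.

[4] J. Sun, S. Sasmal, O. Vendrell, *A bosonic perspective on the classical mapping of fermionic quantum dynamics*, arXiv:2109.06563.

[5] H. Kim, R. Schäfer, D. M. Long, A. Polkovnikov, A. Chandran, *Confined and deconfined chaos in classical spin systems*, arXiv:2507.07168.

[6] S. M. Davidson, D. Sels, A. Polkovnikov, arXiv:1604.08664; A. Levy, W. Dou, E. Rabani, D. T. Limmer, arXiv:1904.06608.

[7] V. V. Kozlov, *Symmetries, Topology and Resonances in Hamiltonian Mechanics*, Springer, 1996.

[8] J. Moser, *Stable and Random Motions in Dynamical Systems*, Princeton University Press, 1973.

[9] R. L. Devaney, *Homoclinic orbits in Hamiltonian systems*, J. Differential Equations **21** (1976) 431.

[10] P. J. Holmes, J. E. Marsden, *Horseshoes in perturbations of Hamiltonian systems with two degrees of freedom*, Commun. Math. Phys. **82** (1982) 523.

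[11] L. M. Lerman, *Hamiltonian systems with loops of a separatrix of a saddle-center*, Selecta Math. Soviet. **10** (1991) 297.

[12] C. Grotta Ragazzo, *Nonintegrability of some Hamiltonian systems, scattering and analytic continuation*, Commun. Math. Phys. **166** (1994) 255.

[13] N. Fenichel, *Asymptotic stability with rate conditions II*, Indiana Univ. Math. J. **26** (1977) 81.

[14] M. Kac, P. van Moerbeke, Adv. Math. **16** (1975) 160.

[15] J. Moser, Comm. Pure Appl. Math. **11** (1958) 257; H. Rüssmann, Math. Ann. **154** (1964) 285.

[16] B. Buffoni, É. Séré, *A global condition for quasi-random behavior in a class of conservative systems*, Comm. Pure Appl. Math. **49** (1996) 285.
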